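\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\funcS}{\mathbb{S}}
\newcommand{\lgr}{\langle\gamma\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Riemann-Roch formulae for finite subgroups]{Integral Riemann-Roch formulae\\ for finite subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akita and Kawazumi showed that the integral Riemann-Roch formulae proposed by Akita hold on cyclic subgroups of mapping class groups. We treat arbitrary finite subgroups. The least integer by which the $k$-th formula must be multiplied in order to hold on all of them is determined up to a divisor of $6$. We also classify the finite abelian groups on which all the formulae hold unchanged.
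\end{abstract}
\maketitle

\section{Introduction}
Write $\Gamma_g$ for the mapping class group of a closed oriented surface of genus $g\geq2$. Its integral cohomology contains the Morita-Mumford classes $e_n$ and the Newton classes $s_n$ of the Hodge bundle. Let $N_{2k}'/D_{2k}'$ be the fraction $B_{2k}/2k$ in lowest terms, and put
\[
\Delta_k=N_{2k}'e_{2k-1}-D_{2k}'s_{2k-1}\in H^{4k-2}(\Gamma_g;\Z).
\]
This class vanishes rationally \cite{morita,mumford}, which led Akita \cite{akita} to the following.

\begin{conj}[Integral Riemann-Roch formulae]
$\Delta_k=0$ for every $g$ and $k$.
\end{conj}

Denote by $\Delta_k(G)$ the restriction of $\Delta_k$ to a subgroup $G$. Akita and Kawazumi \cite{AK} proved that $\Delta_k(G)=0$ when $G$ is cyclic. Galatius, Madsen and Tillmann \cite{GMT} proved that $\Delta_k$ vanishes modulo each prime dividing $D_{2k}'$, and Pappas \cite{pappas} obtained the formula multiplied by an explicit integer, even in Chow groups. Madsen \cite{madsen} disproved the conjecture in large genus by means of the Madsen-Weiss theorem. He also showed that
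\begin{equation}\label{eq-madsen}
2\Delta_k=2N_{2k}'\eta_k\quad\text{for a class $\eta_k$ of squarefree order}.
\end{equation}

Here we ask what becomes of the theorem of Akita and Kawazumi for finite subgroups in general. Let $\sigma_p(n)$ be the sum of the digits of $n$ in base $p$, and let $m_k$ be the product of the primes $p$ such that
\[
\sigma_p(2k-1)\geq p\quad\text{and}\quad p\nmid N_{2k}'D_{2k}'.
\]
The values for $k=1,\dots,10$ are $1,1,1,1,5,1,35,1,5,7$.

\begin{thm}\label{thm-main}
Let $G$ be a finite subgroup of $\Gamma_g$ and let $k\geq1$.
\begin{enumerate}
\item We have $6m_k\Delta_k(G)=0$. If the Sylow $2$- and $3$-subgroups of $G$ are abelian, then $m_k\Delta_k(G)=0$.
\item If $m_k>1$ and $G=(\Z/m_k)^2$ acts diagonally on the Fermat curve of degree $m_k$, then the order of $\Delta_k(G)$ is exactly $m_k$.
\end{enumerate}
\end{thm}

For instance, the Fermat quintic shows that $e_9\neq132s_9$ already in $H^{18}(\Gamma_6;\Z)$. The next theorem contains that of \cite{AK} and says exactly how far it extends among finite abelian groups.

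\begin{thm}\label{thm-abelian}
The following conditions on a finite abelian group $G$ are equivalent.
\begin{enumerate}
\item $\Delta_k(G)=0$ for all $k\geq1$, all $g\geq2$ and all embeddings $G\subset\Gamma_g$.
\item For each prime $p\geq5$, the Sylow $p$-subgroup of $G$ either is cyclic or contains $\Z/p^2\times\Z/p^2\times\Z/p$.
\end{enumerate}
\end{thm}

The main point in both results is that $\Delta_k(G)$ has no $p$-torsion when $p$ divides $D_{2k}'$, provided that $p\geq5$ or the Sylow $p$-subgroup is abelian (Theorem \ref{thm-key}). At such a prime, \eqref{eq-madsen} and \cite{GMT} only say that the error is killed by $p$ and divisible by $p$, and the multiplier of \cite{pappas} is prime to $p$ only when $\sigma_p(2k)=p-1$. We have not been able to settle nonabelian $2$-groups and $3$-groups, so we do not know whether the factor $6$ in Theorem \ref{thm-main} is needed.

Section \ref{sec-def} sets up the characteristic classes, and Section \ref{sec-fpd} gives two expressions for $\Delta_k(G)$ in terms of fixed point data. Theorems \ref{thm-main} and \ref{thm-abelian} are deduced from Theorem \ref{thm-key} in Section \ref{sec-proof}. After some lemmas on transfers in Section \ref{sec-transfer}, we prove Theorem \ref{thm-key} in Section \ref{sec-key} by induction on the order of the group.

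\begin{notation}
Bernoulli numbers and the sign of $s_n$ are as in \cite{AK}, so that $B_2=1/6$ and $B_4=-1/30$. We fix $k$ and write $n=2k-1$, $N'=N_{2k}'$, $D'=D_{2k}'$ and $\Delta=\Delta_k$. A prime $p$ divides $D'$ if and only if $p-1$ divides $n+1$. Cohomology has integral coefficients unless others are shown.
\end{notation}

\section{Definitions}\label{sec-def}
Let $G$ be a finite group. We write linear characters additively and identify them with their first Chern classes, so that $\hat G=\mathrm{Hom}(G,\Q/\Z)=H^2(G)$. Characters of order $p$ take values in $\frac1p\Z/\Z=\F_p$. If $G$ is abelian, $\Sym^*\hat G$ is a subring of $H^*(G)$ by the K\"unneth theorem. The transfer $\Tr_K^G$ sends the restriction of $y\in H^*(G)$ to $[G:K]y$. In particular
\begin{equation}\label{eq-factor}
\Tr_K^{K\times\Z/p}y=0\quad\text{if $y\in H^*(K)$ and $py=0$}.
\end{equation}

The Newton class $s_j(\rho)\in H^{2j}(G)$ of a representation $\rho$ is the $j$-th power sum of its Chern roots. It is additive in $\rho$. For $c$ prime to $|G|$, the Galois conjugate $\rho^{(c)}$ satisfies $s_j(\rho^{(c)})=c^js_j(\rho)$. As $n$ is odd, $2s_n(\rho)=0$ for a permutation representation $\rho$. For a representation $\xi$ of a subgroup $K\subset G$, put
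\[
r(\xi)=s_n(\Ind_K^G\xi)-\Tr_K^Gs_n(\xi).
\]

\begin{thm}[Evens-Kahn \cite{EK}]\label{thm-EK}
If $G$ is a $p$-group, then $p\,r(\xi)=0$. If moreover $\sigma_p(n)<p-1$, then $r(\xi)=0$.
\end{thm}

By a {\em $G$-surface} we mean a compact Riemann surface $M$ with a holomorphic action of $G$. The surface need not be connected and the action need not be effective. Let $e_n(M)$ be the integral along the fiber of $EG\times_GM\to BG$ of the $(n+1)$-st power of the vertical Euler class. Let $V(M)$ be the representation of $G$ on holomorphic $1$-forms, and put
\[
\Delta(M)=N'e_n(M)-D's_n(V(M))\in H^{2n}(G).
\]
A finite subgroup $G\subset\Gamma_g$ is realized on a connected $G$-surface $M$ \cite{kerckhoff}, and then $\Delta_k(G)=\Delta(M)$. The class $\Delta(M)$ is additive in $M$ and natural for restriction and inflation. Its $p$-primary part is detected on a Sylow $p$-subgroup. If $G$ is a $p$-group and $p\mid D'$, Theorem \ref{thm-EK} gives
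\begin{equation}\label{eq-induced}
\Delta(G\times_KM)=\Tr_K^G\Delta(M)
\end{equation}
for every $K$-surface $M$.

\section{Fixed point data}\label{sec-fpd}
For $\gamma\in G$ of order $|\gamma|$, let $x_\gamma$ be the character of $\lgr$ with $x_\gamma(\gamma)=1/|\gamma|$. Suppose that $G$ acts freely on $M$ away from finitely many points. Choose one point in each nonfree orbit, and let $\gamma_j$ be the generator of its stabilizer for which $x_{\gamma_j}$ is the character of the tangent line. We call $(\gamma_1,\gamma_2,\dots)$ the {\em fixed point data} of $M$. The product of the $\gamma_j$ lies in $[G,G]$. Conversely, any sequence with product $1$ is the fixed point data of a possibly disconnected $G$-cover of the sphere, trivial entries being ignored. It is also realized on connected surfaces of large genus.

For every $G$-surface we have
\begin{equation}\label{eq-KU}
e_n(M)=\sum_{Gx\in M/G}\Tr_{G_x}^Gc_1(T_xM)^n,
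\end{equation}
where almost all terms vanish. For connected effective actions this is due to Kawazumi and Uemura \cite{KU}; the general case follows by inflation and transfer. For a connected effective action with quotient of genus $h$, the Chevalley-Weil formula \cite{CW} reads
\begin{equation}\label{eq-CW}
V(M)=\mathbb{C}+(h-1)\mathbb{C}[G]+\sum_j\sum_{a=0}^{|\gamma_j|-1}
\frac{a}{|\gamma_j|}\Ind_{\langle\gamma_j\rangle}^G(ax_{\gamma_j}).
\end{equation}
As $D'$ is even, $\Delta(M)$ is independent of $h$. Thus the theorem of \cite{AK} also holds in genus $0$ and $1$.

Our first expression for $\Delta(M)$ is an explicit form of \eqref{eq-madsen}. As in \cite{AK}, the tool is Voronoi's congruence.

\begin{pro}\label{pro-odd}
Let $p$ be odd and let $G$ be a $p$-group acting effectively on a connected surface $M$. Then
\[
\Delta(M)=-N'\sum_j\ \sum_{1\leq p^i<|\gamma_j|}r(p^ix_{\gamma_j}).
\]
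\end{pro}
\begin{proof}
Let $c>0$ be a primitive root modulo $p^2$, with inverse $c^*$ modulo $|G|$. By von Staudt's theorem, $(c^{2k}-1)/D'$ is a $p$-adic unit. Put $\beta=(c^{2k}-1)N'/D'$. Porubsk\'y's form of Voronoi's congruence (see \cite[Section 5]{AK}) says that
\begin{equation}\label{eq-voronoi}
c^n\sum_{a=0}^{d-1}a^n\left[\frac{ca}{d}\right]\equiv\beta\pmod d
\end{equation}
for every power $d$ of $p$. Let $\xi_j$ be the representation of $\langle\gamma_j\rangle$ containing $ax_{\gamma_j}$ with multiplicity $[ca/|\gamma_j|]$ for $0\leq a<|\gamma_j|$. By \eqref{eq-CW}, $cV(M)-V(M)^{(c^*)}$ equals $\sum_j\Ind\xi_j$ up to copies of the trivial and regular representations. Applying $c^ns_n$ and using \eqref{eq-KU} and \eqref{eq-voronoi}, we get
\[
(c^{2k}-1)s_n(V(M))=\beta e_n(M)+c^n\sum_jr(\xi_j).
\]
If $a=p^ia'$ with $p\nmid a'$, then $r(ax_{\gamma_j})=(a')^nr(p^ix_{\gamma_j})$ by Galois conjugation. These classes are killed by $p$. Hence \eqref{eq-voronoi} for $d=|\gamma_j|/p^i$, read modulo $p$, gives $c^nr(\xi_j)=\beta\sum_ir(p^ix_{\gamma_j})$. Dividing by $(c^{2k}-1)/D'$ completes the proof.
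\end{proof}

For the second expression, let $p\mid D'$ and let $G$ be a $p$-group. Call $G$ {\em good} if $\Delta(M)=0$ for all $G$-surfaces $M$. By \cite{AK} and \eqref{eq-induced}, cyclic groups are good. A {\em plane} in $G$ is a normal subgroup $A\cong(\Z/p)^2$. For $\gamma\neq1$ we put $\gamma^\flat=\gamma^{|\gamma|/p}$. If $\gamma$ centralizes a subgroup $F$ with $\lgr\cap F=1$, we extend $x_\gamma$ by zero on $F$ and set
\[
Y(\gamma,F)=\Tr_{\lgr\times F}^Gx_\gamma^n .
\]
Note that $Y(\gamma,F_0)=[F:F_0]\,Y(\gamma,F)$ for $F_0\subset F$.

Given a plane $A$, define $\phi_A:G\to H^{2n}(G)$ as follows. If $\lgr\cap A=1$, then $\phi_A(\gamma)=0$. If $\gamma^\flat\in A$, then
\begin{equation}\label{eq-phi}
\phi_A(\gamma)=\begin{cases}
Y(\gamma,1)-\sum_FY(\gamma,F)&\text{if $\gamma$ centralizes $A$},\\
Y(\gamma,1)-Y(\gamma^p,F)&\text{otherwise}.
\end{cases}
\end{equation}
In the first line $F$ runs over the $p$ complements of $\langle\gamma^\flat\rangle$ in $A$. In the second line $F$ is any one of them; they are conjugate under $\lgr$. With $K=\lgr A$ and $x\in\hat K$ extending $x_\gamma$, the first line can be written
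\begin{equation}\label{eq-phi2}
\phi_A(\gamma)=\Tr_K^G\Bigl(px^n-\sum_{t\in\F_p}(x+tu)^n\Bigr),
\end{equation}
where $u\in\hat K$ has kernel $\lgr$. The class in parentheses is a multiple of $u$, so it is killed by $p$. Since $p-1$ divides $n+1$, its restriction to $A$ is $Q(\gamma^\flat)$, where
\[
Q:A\to\Sym^n\hat A,\qquad Q(a)=\sum_{\lambda\in\hat A}\lambda(a)\lambda^n .
\]
The map $Q$ is a homomorphism.

\begin{pro}\label{pro-plane}
Let $A$ be a plane in $G$, and suppose that all proper subquotients of $G$ are good. If $M$ has fixed point data $(\gamma_j)$, then
\[
\Delta(M)=N'\sum_j\phi_A(\gamma_j).
\]
Moreover, $G$ is good if and only if $\phi_A$ is a homomorphism.
\end{pro}
\begin{proof}
Let $\mathcal{P}$ be the set of the $p+1$ subgroups of order $p$ in $A$. Consider the $G$-surfaces $M'=\coprod_{F\in\mathcal{P}}M/F$ and $M''=\mathcal{P}\times M/A$. Decomposing $V(M)$ under $A$ gives an isomorphism of representations of $G$,
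\[
V(M)\oplus V(M'')\cong V(M')\oplus V(M/A),
\]
which is an equivariant form of a well-known relation (cf.\ \cite{KR}). By hypothesis and \eqref{eq-induced}, $\Delta$ vanishes on $M'$, $M''$ and $M/A$. Since $e_n(M'')=(p+1)e_n(M/A)$, we obtain
\[
\Delta(M)=N'\bigl(e_n(M)+pe_n(M/A)-e_n(M')\bigr).
\]

We evaluate this by \eqref{eq-KU}. Take a point of $M$ with stabilizer $\lgr$ and tangent character $x_\gamma$. Its image in $M/A$ has stabilizer $K=\lgr A$ and some tangent character $y$. Above this image, a $K$-orbit of $d$ points at which the map to $M/A$ is unramified contributes $d\Tr_K^Gy^n$. If $\lgr\cap A=1$, the total is zero because $p^2+p-(p+1)p=0$. If $\gamma^\flat\in A$, the $p$ points of $M/\langle\gamma^\flat\rangle$ cancel the term from $M/A$. Every other $M/F$ has a single point there, whose tangent character is trivial on $F$ and agrees with $x_\gamma$ on its stabilizer in $\lgr$. These $p$ points are fixed by $K$ if $\gamma$ centralizes $A$, and form one orbit otherwise. The total is therefore $\phi_A(\gamma)$.

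If $G$ is good, apply the formula to all triples with product $1$. As $p\nmid N'$, we see that $\phi_A$ is a homomorphism. Conversely, if $\phi_A$ is a homomorphism, then $\Delta$ vanishes on connected effective $G$-surfaces. Every $G$-surface is a disjoint union of these and of surfaces coming from proper subquotients.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-abelian}}\label{sec-proof}
Both proofs depend on the following theorem, which will be proved in Section \ref{sec-key}.

\begin{thm}\label{thm-key}
Let $p$ be a prime dividing $D'$ and $G$ a finite $p$-group. If $p\geq5$, or if $G$ is abelian, then $\Delta(M)=0$ for every $G$-surface $M$.
\end{thm}

We first make Proposition \ref{pro-odd} explicit for abelian groups. Let $p$ be odd and $q>1$ a power of $p$. The sum $\funcS_b(q)=\sum_{t=0}^{q-1}t^b$ is congruent modulo $q$ to $-q/p$ if $b$ is a positive multiple of $p-1$, and to $0$ otherwise (see \cite[Chapter 15]{IR}). For an abelian $p$-group $X$ put $S_b(X)=\sum_{\mu\in X}\mu^b\in\Sym^bX$.

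\begin{lem}\label{lem-sum}
Let $b\geq1$. Then $pS_b(X)=0$. Moreover $S_b(X)=0$ if $b$ is odd, or if $X$ is neither cyclic nor elementary abelian.
\end{lem}
\begin{proof}
Take a basis $v_i$ of $X$, of orders $q_1\geq q_2\geq\cdots$. The coefficient of $\prod v_i^{b_i}$ in $S_b(X)$ is a multinomial coefficient times $\prod\funcS_{b_i}(q_i)$, and the $i$-th factor is divisible by $q_i/p$. This proves the first assertion. For odd $b$, replace $\mu$ by $-\mu$. Finally let $q_1\geq p^2$ and $q_2\geq p$. A monomial involving $v_i$ with $i\geq2$ has coefficient divisible by $q_i$, and $v_1^b$ has coefficient divisible by $q_1q_2/p$. So all terms vanish.
\end{proof}

Let $G$ be an abelian $p$-group, let $x\in\hat G$ extend $x_\gamma$, and let $X$ be the character group of $G/\lgr$. Then
\begin{equation}\label{eq-r}
r(ax_\gamma)=\sum_{b\geq1}\binom nb(ax)^{n-b}S_b(X).
\end{equation}
By Lemma \ref{lem-sum} this vanishes when $p\mid a$. Hence Proposition \ref{pro-odd} becomes
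\begin{equation}\label{eq-ab}
\Delta(M)=-N'\sum_jr(x_{\gamma_j}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) We argue one prime at a time. The $p$-primary part of $\Delta_k(G)$ is killed by $p$, by \eqref{eq-madsen}. If $p\mid D'$, it vanishes under the hypotheses of Theorem \ref{thm-key}. Let $p\nmid D'$, so that $p\geq5$ and $\sigma_p(n)$ is odd. If $p\nmid m_k$, then $p\mid N'$ or $\sigma_p(n)<p-1$. In either case the $p$-primary part vanishes by Proposition \ref{pro-odd} and Theorem \ref{thm-EK}.

(2) Let $p\mid m_k$. We must show that $\Delta$ is nonzero on the Sylow subgroup $(\Z/p)^2$. Its fixed point data consist of $m_k/p$ copies of a triple $\gamma_1,\gamma_2,\gamma_3=(\gamma_1\gamma_2)^{-1}$, where $\gamma_1,\gamma_2$ is a basis. Let $x,y$ be the dual basis. Choose $i$ with $1\leq i\leq p-2$ and $n+i\equiv0\pmod{p-1}$. Then $i>1$ because $p\nmid D'$. We have
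\[
r(x_\gamma)=\sum_{\lambda(\gamma)=1}\lambda^n=-\sum_\lambda\lambda(\gamma)^i\lambda^n,
\]
and therefore
\[
\sum_{j=1}^3r(x_{\gamma_j})=\sum_{s,t\in\F_p}\bigl((s+t)^i-s^i-t^i\bigr)(sx+ty)^n .
\]
Since $\sigma_p(n)\geq p$, there is an integer $a$ with $\sigma_p(a)=p-2$ whose digits do not exceed those of $n$. As $a\equiv-1\pmod{p-1}$, the coefficient of $x^ay^{n-a}$ in the last sum is $i\binom na$. This is nonzero modulo $p$ by Lucas's theorem. The result follows from \eqref{eq-ab}, since $p$ divides neither $N'$ nor $m_k/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-abelian}]
Let $G_p$ be the Sylow $p$-subgroup. Assume (2). If $p\mid D'$, use Theorem \ref{thm-key}, and if $G_p$ is cyclic, use \cite{AK}. Otherwise $p\geq5$, and no quotient $G_p/\lgr$ is cyclic or elementary abelian. Then $\Delta_k(G_p)=0$ by Lemma \ref{lem-sum}, \eqref{eq-r} and \eqref{eq-ab}.

Assume that (2) fails at $p\geq5$. Then $G_p=\lgr\times(\Z/q)^l$ with $l\geq1$ and $1<q\leq|\gamma|$, where $l=1$ or $q=p$. Let $G$ act on a connected surface of large genus with fixed point data $(\gamma,\gamma,\gamma^{-2})$, and take $n=1+p(p^l-1)$. Since $2k\equiv2\pmod{p-1}$, Kummer's congruence gives $N'/D'\equiv1/12\pmod p$. By \eqref{eq-ab},
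\[
\Delta_k(G_p)=-\tfrac32N'[G:G_p]\,r(x_\gamma).
\]
Let $x,v_1,\dots,v_l$ be the basis of $\hat G_p$ given by the decomposition. The monomial $x\prod_{i=1}^lv_i^{(p-1)p^i}$ has order $q$. By Lucas's theorem its coefficient in $r(x_\gamma)$ is a $p$-adic unit times $(q/p)^l=q/p$. Hence $\Delta_k(G_p)\neq0$.
\end{proof}

\section{Transfers in $p$-groups}\label{sec-transfer}
In this section $p\geq5$ divides $D'$, and all finite groups are $p$-groups. Define a polynomial $\varepsilon_j$ over $\F_p$ by
\[
\sum_{t\in\F_p}(x+tv)^j=\varepsilon_j(x^p-xv^{p-1},v).
\]
It is divisible by $v^{p-1}$. Let $v\in\hat W$ be a character of order $p$ with kernel $B$, let $\mu\in\hat B$, and let $\rho=\Ind_B^W\mu$. Then
\begin{equation}\label{eq-evens}
s_j(\rho)=\Tr_B^W\mu^j+\varepsilon_j(c_p(\rho),v).
\end{equation}
This goes back to Evens \cite{evens}. It is pulled back from the wreath product $U(1)\wr\Z/p$, whose integral cohomology is detected on $U(1)^p$ and $U(1)\times\Z/p$, and on these two subgroups it is immediate.

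\begin{lem}\label{lem-exchange}
Suppose that $W/Z(W)\cong(\Z/p)^2$, and that $B$ contains the center $Z(W)$ and all elements of order $p$. Then $\Tr_B^W\mu^j=s_j(\Ind_B^W\mu)$ for all $j$.
\end{lem}
\begin{proof}
By \eqref{eq-evens} it is enough to show $v^2=0$. The $p$-th power map is a homomorphism $W\to Z(W)$. It induces a map $W/Z(W)\to Z(W)/Z(W)^p$, whose kernel is represented by elements of order at most $p$. Let $a\in H^1(W/Z(W);\F_p)$ correspond to $v$. By hypothesis there is a homomorphism $f:Z(W)\to\F_p$ with $a(w)=f(w^p)$. Up to sign, the transgression of $f$ is the Bockstein of $a$ plus an element of $\Lambda^2H^1(W/Z(W);\F_p)$, and it vanishes on $W$. Multiplying by $a$ gives $av=0$ in $H^3(W;\F_p)$. The integral Bockstein of $av$ is $v^2$.
\end{proof}

We shall combine this with a standard fact about such groups $W$. If $B$ and $B'$ have index $p$ and contain $Z(W)$, and if $\mu\in\hat B$ and $\mu'\in\hat{B}'$ agree on $Z(W)$ and are nontrivial on $[W,W]$, then
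\begin{equation}\label{eq-SvN}
\Ind_B^W\mu\cong\Ind_{B'}^W\mu'.
\end{equation}
Indeed, both characters vanish outside $Z(W)$ and agree on it.

Let $E$ be a normal elementary abelian subgroup of $G$ and let $L=C_G(E)$. Call $E$ {\em maximal} if it lies in no larger normal elementary abelian subgroup. In that case, by theorems of Alperin and Thompson \cite[III.12.1, III.12.2]{huppert}, every element of order $p$ in $L$ lies in $E$, and the Frattini subgroup of $L$ has index at most $|E|$.

\begin{lem}\label{lem-theta}
Let $E$ be maximal. Suppose that $L$ contains elements $\delta_1,\delta_2$ of order $q>1$ with $\langle\delta_1\rangle\cap\langle\delta_2\rangle=1$. Then there is a $G$-invariant homomorphism $\Theta:\Sym^n\hat E\to H^{2n}(G)$ such that
\[
\Tr_{\lgr E}^G(\mu_1\cdots\mu_n)=\frac{q}{|\gamma|}\,\Theta(\mu_1|_E\cdots\mu_n|_E)
\]
for all $\gamma\in L$ with $1<|\gamma|\leq q$ and all characters $\mu_i$ of $\lgr E$.
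\end{lem}
\begin{proof}
Let $T$ be a maximal normal abelian subgroup of $G$ containing $E$. Then $T=C_G(T)\subset L$. Let $B$ be an abelian group with $E\subset B\subset L$ and $B=\langle b\rangle(B\cap T)$ for some $b$. We claim that $|B|$ divides $|T|$ and that
\begin{equation}\label{eq-move}
\Tr_B^G(\mu_1\cdots\mu_n)=\frac{|T|}{|B|}\Tr_T^G(\nu_1\cdots\nu_n)
\end{equation}
whenever $\mu_i\in\hat B$ and $\nu_i\in\hat T$ agree on $B\cap T$.

We use descending induction on $|B\cap T|$, replacing $B$ in the manner of Thompson's replacement theorem. If $T\subset B$, then $B=T$. Otherwise choose $w\in T$ whose image in $T/(B\cap T)$ has order $p$ and is fixed by $b$. Then $B$ has index $p$ in $W=B\langle w\rangle$, and $[b,w]$ is central in $W$ of order at most $p$. If $W$ is abelian, extend $\mu_i$ to $W$ so that it agrees with $\nu_i$ on $W\cap T$. The claim for $W$ then gives the claim for $B$.

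If $W$ is not abelian, then $Z(W)=\langle b^p\rangle(B\cap T)$ has index $p^2$. Put $B'=Z(W)\langle w\rangle$, and let $\mu_i'\in\hat{B}'$ agree with $\mu_i$ on $Z(W)$ and with $\nu_i$ on $B'\cap T=W\cap T$. The claim holds for $B'$, so it suffices to show
\[
\Tr_B^W(\mu_1\cdots\mu_n)=\Tr_{B'}^W(\mu_1'\cdots\mu_n').
\]
Fix a pair $(\mu,\mu')$ as in \eqref{eq-SvN}. Each $(\mu_i,\mu_i')$ is a multiple of $(\mu,\mu')$ plus the restriction of a character of $W$. By the projection formula we need only $\Tr_B^W\mu^j=\Tr_{B'}^W(\mu')^j$. This follows from Lemma \ref{lem-exchange} and \eqref{eq-SvN}, because all elements of order $p$ in $W$ lie in $E\subset Z(W)$. The claim is proved.

For $1\neq\gamma\in L$ we have $|\lgr E|=|E||\gamma|/p$. Consider the $G$-invariant symmetric multilinear form $\frac{p|T|}{q|E|}\Tr_T^G(\nu_1\cdots\nu_n)$ on $\hat T$. By \eqref{eq-move} it vanishes if $\nu_1$ is trivial on $\langle\delta_1\rangle E\cap T$ or on $\langle\delta_2\rangle E\cap T$. These two groups intersect in $E$, since a common element has trivial $p$-th power. So their annihilators generate that of $E$, and the form descends to $\Sym^n\hat E$. By \eqref{eq-move} it is the required $\Theta$.
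\end{proof}

Now let $E$ be arbitrary. Call a homomorphism $f:L\to H^{2n}(G)$ {\em local} if each $f(\gamma)$ is the transfer from $\lgr E$ of a class killed by $p$, and $f(\gamma)=0$ whenever $\lgr\cap E=1$.

\begin{lem}\label{lem-local}
There is a normal subgroup $L_0$ of $G$, contained in $L$ and killed by every local homomorphism, such that $L/L_0$ is elementary abelian of order at most $|E|$. If $E$ is not maximal and $|E|=p^3$, then $L_0$ contains the $p$-th powers of all elements of $G$.
\end{lem}
\begin{proof}
If $E$ is maximal, take the Frattini subgroup of $L$. Otherwise choose a normal elementary abelian subgroup $E'\supset E$ with $[E':E]=p$, and put $L_0=C_G(E')$. Then $L/L_0$ embeds in $\mathrm{Hom}(E'/E,E)$. If $\gamma\in L_0$ and $\gamma^\flat\in E$, then $\lgr E'\cong\lgr E\times\Z/p$, so $f(\gamma)=0$ by \eqref{eq-factor}. The last assertion holds because a unipotent element of $GL_4(\F_p)$ has order at most $p$.
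\end{proof}

Finally we construct a homomorphism which is close to $\phi_A$. Let $A$ be a plane in $G$, let $H=C_G(A)$, and let $Z\subset A$ be a central subgroup of order $p$. Choose a basis $\zeta,v$ of $\hat A$ with $v|_Z=0$, and put
\[
P_0=v^{-1}\sum_{t\in\F_p}(\zeta+tv)^n,\qquad
\ell_a=\zeta(a)v-v(a)\zeta\quad(a\in A).
\]
For $\gamma\in G$ write $K=\lgr A$. If $\gamma^\flat\in A$, let $u_\gamma\in\hat K$ be the character with kernel $\lgr$ which extends $\ell_{\gamma^\flat}$. If $\lgr\cap A=1$, let $u_\gamma=0$. For $\gamma\in H$ and $P\in\Sym^{n-1}\hat A$, set
\[
b(\gamma,P)=\Tr_K^G(u_\gamma\tilde P),
\]
where $\tilde P\in\Sym^{n-1}\hat K$ lifts $P$. This does not depend on the lift, and the pairing $b$ is $G$-invariant.

\begin{lem}\label{lem-psi}
\begin{enumerate}
\item The map $b(\,\cdot\,,P)$ is a homomorphism on $H$.
\item There is a homomorphism $\psi:G\to H^{2n}(G)$ with $p\psi=0$ such that $\psi(\gamma)=\phi_A(\gamma)$ whenever $\lgr\cap A\subset Z$, and $\psi(\gamma)=-b(\gamma,P_0)$ for $\gamma\in H$.
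\item If $A$ is not central, then $\psi$ vanishes on $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $\Pi=A\rtimes G$ in $G\times G$ by $(a,\gamma)\mapsto(a\gamma,\gamma)$. For $\eta\in H^{2n+1}(\Pi)$, the slant product of $\Tr_\Pi^{G\times G}\eta$ with $H_1$ of the second factor is a homomorphism $G\to H^{2n}(G)$. To find its value at $\gamma$, pull back along the map $G\times\Z\to G\times G$ which sends the generator of $\Z$ to $(1,\gamma)$. The preimage of $\Pi$ is $A\rtimes\Z$ and has the same index as $\Pi$. The first projection $\pi:A\rtimes\Z\to K$ is onto, with infinite cyclic central kernel generated by $(\gamma^{-d},d)$, where $d=[K:A]$. Hence the value at $\gamma$ is $\Tr_K^G\pi_!\eta$, where $\pi_!$ is the Gysin map of the corresponding circle bundle.

The alternating form $\ell_a(a')$ is $G$-invariant. Therefore
\[
\omega\bigl((a,\delta),(a',\delta')\bigr)=\ell_a(\delta a'\delta^{-1})
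\]
is a $2$-cocycle on $\Pi$ with values in $\F_p$. The value of $\pi_!\omega$ on an element of $K$ is the value of $\omega$ on the torus spanned by $(\gamma^{-d},d)$ and a lift of that element. Up to a fixed sign, this is $2\ell_{\gamma^d}(a)$ on $a\in A$, and it is $0$ on $\gamma$. Note that $\gamma^d=\gamma^\flat$ if $\gamma^\flat\in A$, and $\gamma^d=1$ otherwise. So a fixed multiple $\omega'\in H^3(\Pi)$ of the integral Bockstein of $\omega$ satisfies $\pi_!\omega'=u_\gamma$ for all $\gamma$. Taking $\eta=\omega'y$ with $y\in H^{2n-2}(\Pi)$, we obtain a homomorphism $f_y$ with $pf_y=0$ such that
\begin{equation}\label{eq-circle}
f_y(\gamma)=\Tr_K^G(u_\gamma y_\gamma)
\end{equation}
whenever $y$ and $y_\gamma\in H^{2n-2}(K)$ have the same pull-back to $A\rtimes\Z$. In checking this condition, note that twisting a representation of $A\rtimes\Z$ by a character of $\Z$ does not change its Chern classes.

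(1) Apply \eqref{eq-circle} to the group $H$, with $\Pi=A\times H$, $y=P$ and $y_\gamma=\tilde P$. Then transfer to $G$.

(2) Regard $v$ as a character of $\Pi$ with kernel $Z\times G$. Let $\rho$ be induced from the character of $Z\times G$ which is $\zeta$ on $Z$ and trivial on $G$. Put $y=v^{-1}\varepsilon_n(c_p(\rho),v)$, the division being made in the polynomial $\varepsilon_n$, and let $\psi=-f_y$. For $\gamma\in H$ we may take $y_\gamma=\tilde P_0$, which gives the second formula. If $\lgr\cap A=1$, the map $A\rtimes\Z\to\Pi$ factors through $K$, and $\psi(\gamma)=0$.

Let $\gamma^\flat\in Z$, and let $c$ be an integer representing $\zeta(\gamma^\flat)$. Then $\pi^{-1}\lgr=Z\times\Z$. So on $A\rtimes\Z$ the class $v$ is pulled back from $c^{-1}u_\gamma$, and $\rho$ is pulled back from $\Ind_{\lgr}^K(cx_\gamma)$ up to a character of $\Z$. By \eqref{eq-circle}, \eqref{eq-evens} and Galois conjugation,
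\[
f_y(\gamma)=c^{n+1}\Tr_K^G\bigl(s_n(\Ind_{\lgr}^Kx_\gamma)-\Tr_{\lgr}^Kx_\gamma^n\bigr).
\]
Here $c^{n+1}\equiv1\pmod p$. If $K$ is abelian, the right side is $-\phi_A(\gamma)$ by \eqref{eq-phi}. Otherwise $Z(K)=\langle\gamma^p\rangle$ has index $p^2$, and $\langle\gamma^p\rangle A$ contains all elements of order $p$ in $K$. The same conclusion then follows from \eqref{eq-SvN} and Lemma \ref{lem-exchange}.

(3) Choose $\theta\in G$ acting on $\hat A$ by $\zeta\mapsto\zeta+v$. Then $P_0=v^{p-2}R$ with $R$ invariant under $\theta$, so
\[
P_0=(\theta-1)^2\bigl(\tfrac12\zeta^2v^{p-4}R\bigr).
\]
By (1) and Lemma \ref{lem-local} for $E=A$, the pairing $b$ factors in its first variable through an $\F_p[G]$-module of dimension at most $2$. This module is killed by $(\theta^{-1}-1)^2$. Since $b$ is $G$-invariant, $b(\gamma,P_0)=0$.
\end{proof}

\section{Primes dividing the denominator}\label{sec-key}
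We now prove Theorem \ref{thm-key} by induction on $|G|$. Thus we assume that $G$ is not cyclic and that all its proper subquotients are good.

First let $G$ be abelian, with $p$ arbitrary, and let $A$ be a plane. If $G$ has rank at least $3$, then $\phi_A=0$ by \eqref{eq-phi2} and \eqref{eq-factor}. Otherwise $G=\Z/q\times\Z/q'$ with $q\geq q'>1$. For $\gamma\neq1$ the index of $\lgr A$ is $qq'/(p|\gamma|)$. Since $\Sym^n\hat A=\Sym^n\hat G\otimes\F_p$, formula \eqref{eq-phi2} gives
\[
\phi_A(\gamma)\equiv\frac{q'}{p}\,Q(\gamma^{q/p})\pmod{q'\Sym^n\hat G}.
\]
The right side is a homomorphism in $\gamma$. By Proposition \ref{pro-plane}, $\Delta(M)$ lies in $q'\Sym^n\hat G$ for every connected effective $M$. This group restricts injectively to the cyclic factor $\Z/q$, where $\Delta(M)$ vanishes. Hence $G$ is good.

From now on let $p\geq5$. Being noncyclic, $G$ contains a plane $A$ \cite[III.7.5]{huppert}. Suppose that $G$ is not good. By Proposition \ref{pro-plane} there are $\gamma_1,\gamma_2,\gamma_3$ with product $1$ such that
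\[
\Sigma:=\phi_A(\gamma_1)+\phi_A(\gamma_2)+\phi_A(\gamma_3)\neq0.
\]
We have $N'\Sigma=\Delta(M)$ for the corresponding cover $M$ of the sphere. Hence $\Sigma$ does not depend on the plane $A$. By \eqref{eq-induced}, $M$ is connected, so any two of the $\gamma_j$ generate $G$. For any central $Z\subset A$ of order $p$, Lemma \ref{lem-psi} gives
\begin{equation}\label{eq-sigma}
\Sigma=\sum_{\gamma_j^\flat\in A\setminus Z}(\phi_A-\psi)(\gamma_j).
\end{equation}
We shall reach a contradiction by showing $\Sigma=0$.

If $A$ is not maximal, we fix the following notation. Let $E=A\times\langle w\rangle$ be a normal elementary abelian subgroup of order $p^3$. Put $H=C_G(A)$ and $L=C_G(E)$. Then $\kappa(\gamma)=[\gamma,w]$ is a $G$-equivariant homomorphism $H\to A$ with kernel $L$. A function from a subquotient $S/F$ of $G$ to $H^{2n}(S/F)$ will be regarded as a function $S\to H^{2n}(G)$, by inflation followed by transfer. Two kinds of homomorphisms arise in this way.
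\begin{itemize}
\item Let $f$ be the function $\phi_{E/\langle w\rangle}$ of the group $L/\langle w\rangle$. By the induction hypothesis, Proposition \ref{pro-plane} and \eqref{eq-phi2}, it is a local homomorphism on $L$.
\item For $F\subset A$ of order $p$, let $\psi_F$ be the homomorphism of Lemma \ref{lem-psi} for the group $H/F$, the plane $E/F$ and the central subgroup $A/F$.
\end{itemize}

\begin{lem}\label{lem-rank3}
If $A$ is not maximal, then $[E,G]=A$, and for $\gamma\in H\setminus L$ we have
\begin{equation}\label{eq-key}
\phi_A(\gamma)=f(\gamma^p)-\sum_{F\not\ni\kappa(\gamma)}\psi_F(\gamma).
\end{equation}
\end{lem}
\begin{proof}
If $[E,G]\neq A$, then $[E,G]$ lies in a central subgroup $Z\subset A$ of order $p$. The $p+1$ subgroups of order $p^2$ between $Z$ and $E$ are then all planes, and any two of them meet in $Z$. One of them contains no $\gamma_j^\flat$ outside $Z$. Formula \eqref{eq-sigma} for that plane gives $\Sigma=0$, a contradiction.

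Let $\gamma\in H\setminus L$, so that $C_E(\gamma)=A$. If $\lgr\cap A=1$, then $\lgr\cap E=1$ and all terms of \eqref{eq-key} vanish. Let $\gamma^\flat\in A$. Then $\gamma^p\neq1$, and $\psi_F(\gamma)=0$ for $F=\langle\gamma^\flat\rangle$. For each other $F$ put
\[
d_F=Y(\gamma,F)-Y(\gamma^p,F\langle w\rangle).
\]
If $\kappa(\gamma)\notin F$, then $d_F=\phi_{E/F}(\gamma)=\psi_F(\gamma)$ by \eqref{eq-phi} and Lemma \ref{lem-psi} (2). If $\kappa(\gamma)\in F$, then $x_\gamma$ extends to a character $x$ of $\lgr E$ which is trivial on $F\langle w\rangle$. Both terms of $d_F$ are then $\Tr_{\lgr E}^G(px^n)$, so $d_F=0$. In either case $pd_F=0$, which says that $Y(\gamma,1)=Y(\gamma^p,\langle w\rangle)$. Since
\[
f(\gamma^p)=Y(\gamma^p,\langle w\rangle)-\sum_{F\not\ni\gamma^\flat}Y(\gamma^p,F\langle w\rangle),
\]
we get $\phi_A(\gamma)-f(\gamma^p)=-\sum_Fd_F$, as required.
\end{proof}

\medskip\noindent{\em Case 1: $A$ is central and maximal.}
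Here all $\gamma_j^\flat$ lie in $A$. For any $a\in A$, the polynomial $Q(a)$ vanishes at every point of $A$, so it is divisible by every nonzero element of $\hat A$. Permuting cyclically, assume that $\gamma_1$ has the largest order $q$, and take $Z=\langle\gamma_1^\flat\rangle$.

Suppose that some $\gamma_j$ of order $q$ has $\gamma_j^\flat\notin Z$. Lemma \ref{lem-theta} for $E=A$ gives $\Theta$ such that, for all $i$ and $P$,
\[
\phi_A(\gamma_i)=\Theta(Q(a_i)),\qquad b(\gamma_i,P)=\Theta(\ell_{a_i}P),\qquad\text{where }a_i=\gamma_i^{q/p}.
\]
Put $a=a_1a_2a_3$. Then $\Sigma=\Theta(Q(a))$, while $\Theta(\ell_aP)=0$ for all $P$ by Lemma \ref{lem-psi} (1). As $Q(a)$ is a multiple of $\ell_a$, we get $\Sigma=0$.

Otherwise each $\gamma=\gamma_j$ occurring in \eqref{eq-sigma} has order $q'<q$. Apply Lemma \ref{lem-theta} to $\gamma$ and $\delta=\gamma_1^{q/q'}$. Since $\delta$ is a $p$-th power, $b(\delta,P)=0$ for all $P$. This means that $\Theta$ kills all multiples of $v$. But
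\[
(\phi_A-\psi)(\gamma)=\Theta\bigl(Q(\gamma^\flat)+\ell_{\gamma^\flat}P_0\bigr),
\]
and $v$ divides both $Q(\gamma^\flat)$ and $P_0$. Again $\Sigma=0$.

\medskip\noindent{\em Case 2: $A$ is central and not maximal.}
By Lemma \ref{lem-rank3}, $\kappa:G\to A$ is onto. Thus no $\gamma_j$ lies in $L$, and no $E/F$ is central in $G/F$. By Lemma \ref{lem-psi} (3), $\psi_F(\gamma)=0$ when $\kappa(\gamma)\in F$. So the sum in \eqref{eq-key} may be taken over all $F$, and it is then a homomorphism. Hence
\[
\Sigma=f(\gamma_1^p\gamma_2^p\gamma_3^p).
\]
By the Hall-Petrescu formula \cite[III.9.4]{huppert}, $\gamma_1^p\gamma_2^p\gamma_3^p$ is a product of $p$-th powers of elements of $[G,G]$ and an element of the $p$-th term of the lower central series. Now $[G,G]\subset L$, and $L/L_0$ is elementary abelian of order at most $p^3$. So the fifth term of the lower central series lies in $L_0$. Therefore $\gamma_1^p\gamma_2^p\gamma_3^p\in L_0$, and $\Sigma=0$ by Lemma \ref{lem-local}.

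\medskip
In the remaining cases $A$ is not central, and $Z=A\cap Z(G)$. An element occurring in \eqref{eq-sigma} centralizes $A$, and at most one $\gamma_j$ lies in $H$. So, by Lemma \ref{lem-psi} (3), we may assume that
\[
\Sigma=\phi_A(\gamma),\qquad\gamma=\gamma_3\in H,\qquad\gamma^\flat\in A\setminus Z,\qquad\gamma_1,\gamma_2\notin H.
\]
Let $z$ generate $Z$ and let $\zeta,v$ be the basis dual to $z,\gamma^\flat$. Choose $\theta\in G$ acting on $\hat A$ by $\zeta\mapsto\zeta+v$. Then $\lgr$ meets its conjugate by $\theta$ trivially. We also have
\begin{equation}\label{eq-Q}
-Q(\gamma^\flat)=\sum_{t\in\F_p}(v+t\zeta)^n=v^n+\sum_{t\neq0}t^n(\zeta+t^{-1}v)^n .
\end{equation}

\medskip\noindent{\em Case 3: $A$ is not central and is maximal.}
Lemma \ref{lem-theta}, applied to $\gamma$ and its conjugate, gives $\Sigma=\Theta(Q(\gamma^\flat))$ with $\Theta$ invariant under $G$. The characters $\zeta+t^{-1}v$ are conjugate and $\sum_tt^n=0$, so $\Theta$ kills the last sum in \eqref{eq-Q}. It also kills $v^n=(\theta-1)(\zeta v^{n-1})$. Hence $\Sigma=0$.

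\medskip\noindent{\em Case 4: $A$ is neither central nor maximal.}
If $\gamma\in L$, then $\Sigma=0$ by \eqref{eq-phi2} and \eqref{eq-factor}. So let $\gamma\notin L$. Then $\kappa(H)$ is a nontrivial normal subgroup of $G$ inside $A$, and hence contains $Z$.

We first show that the sum in \eqref{eq-key} vanishes. The $p$ subgroups $F\neq Z$ are permuted cyclically by $\theta$. For each of them, $E/F$ is not central in $H/F$, so $\psi_F$ vanishes on $\kappa^{-1}(F)$ by Lemma \ref{lem-psi} (3). Fix one of them, $F_0$. Their total contribution is
\[
\sum_{F\neq Z}\psi_F(\gamma)=\psi_{F_0}\Bigl(\prod_{t=0}^{p-1}\theta^t\gamma\theta^{-t}\Bigr)=0,
\]
because $\prod_t\theta^t\kappa(\gamma)\theta^{-t}=1$.

For $F=Z$, let $\bar\psi$ be the homomorphism of Lemma \ref{lem-psi} for the group $G/Z$, the plane $E/Z$ and the central subgroup $A/Z$. Then $\psi_Z(\gamma)=\phi_{E/Z}(\gamma)=\bar\psi(\gamma)$. The plane $E/Z$ is not central, by Lemma \ref{lem-rank3}. For $j=1,2$, the image of $\langle\gamma_j\rangle$ in $G/Z$ does not contain $A/Z$, because $\gamma_j\notin H$. So this image either meets $E/Z$ trivially or centralizes $E/Z$. In both cases $\bar\psi(\gamma_j)=0$, and therefore $\bar\psi(\gamma)=0$.

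Thus $\Sigma=f(\gamma^p)$. If $E$ is not maximal, this is zero by Lemma \ref{lem-local}. Let $E$ be maximal, and extend $\zeta,v$ to the basis $\zeta,v,\alpha$ of $\hat E$ dual to $z,\gamma^\flat,w$. Lemma \ref{lem-theta}, applied to $\gamma^p$ and its conjugate, shows that $-\Sigma$ is the value of a $G$-invariant homomorphism $\Theta$ on the right side of \eqref{eq-Q}.

Since $Z\subset\kappa(H)$, some $\tau\in H$ fixes $v$ and $\alpha$ and sends $\zeta$ to $\zeta+\alpha$. So the characters $\zeta+t^{-1}v$ are again conjugate, and $\Theta$ kills the last sum in \eqref{eq-Q}. Finally,
\[
(\theta-1)(\zeta v^{n-1})=v^n+\alpha R_0+\alpha\zeta R_1\qquad\text{with }R_0,R_1\in\F_p[v,\alpha],
\]
and the last two terms lie in the image of $\tau-1$. Hence $\Theta(v^n)=0$ and $\Sigma=0$.

\medskip
Each case contradicts $\Sigma\neq0$. So $G$ is good, and Theorem \ref{thm-key} is proved.\qed

\end{document}
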